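\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}[1]{\langle #1 \rangle}

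\begin{document}

\title[equivariant vector bundles over nine-sphere]
{Equivariant vector bundles over nine-sphere\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equivariant topological complex vector bundles over
nine-sphere under one linear action of the three-torus. It is shown
that the integer solutions of any system of polynomial equations
correspond bijectively to the bundles with suitable isotropy
representations at three points. Hence no algorithm decides which
isotropy representations occur. Similar results are obtained for every
nontrivial compact Lie group. We also construct a finite group action
on a four-dimensional complex for which no algorithm decides whether a
rank two class in equivariant $K$-theory is the class of a bundle.
\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

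Over a finite complex of dimension at most $2r,$ each $K$-theory class
of rank $r$ is the class of exactly one complex vector bundle, and in
the absence of torsion the bundle is determined by its Chern classes
\cite{P}. When a compact Lie group $G$ acts on the base space $X,$ one
would like a theorem of the same kind, with the isotropy
representations added to the invariants. It should tell which isotropy
representations occur, and how many bundles have given ones. Both
questions are settled for small spaces.
\begin{itemize}
  \item Over an orbit, each representation of the isotropy subgroup
  comes from exactly one bundle \cite{S}.
  \item The circle is treated in \cite{CKMS}, and manifolds of
  cohomogeneity one in \cite{HH1}.
  \item Over two-sphere, Kim \cite{Ki} shows that each compatible
  choice of representations at (at most) three points occurs. It is
  realized by one bundle, by two bundles, or by infinitely many bundles
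  distinguished by $c_1.$
\end{itemize}
Kim begins \cite{Ki} by pointing out that a general theorem is missing.
In this paper, we show that an effective general theorem cannot exist.
Already for one linear action on nine-sphere, the two questions contain
all Diophantine problems.

We introduce some notations. Let $\Vect_G(X)$ be the semigroup of
isomorphism classes of topological complex $G$-vector bundles over $X,$
and let $E_x$ be the representation of $G_x$ on the fiber of $E$ at
$x.$ Let $T = S^1 \times S^1 \times S^1$ act on the unit sphere $S^9$
of $\C^3 \times \C \times \C$ by
\begin{equation*}
(g_1, g_2, g_3) \cdot (z, v, w) = (g_1 z, ~ g_2 v, ~ g_3 w).
\end{equation*}
The diagonal circle acts freely, so $\Vect_T(S^9)$ is also
$\Vect_{T^2}(\CP^4)$ for a linear action of the two-torus. Denote by
$\alpha, \beta, \gamma$ the three coordinate characters of $T,$ and by
$H$ the first factor. Put
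\begin{equation*}
d^0 = \big( (1,0,0), 0, 0 \big), \quad d^1 = (0,1,0), \quad d^2 = (0,0,1).
\end{equation*}
Their isotropy subgroups are $T_0 = \ker \alpha,$ $T_1 = \ker \beta,$
$T_2 = \ker \gamma.$ The fixed set of any isotropy subgroup is a
connected sphere containing some $d^i.$ So, the isotropy
representations at these three points determine all the others.

\begin{definition}
Let $A_T(S^9)$ be the semigroup of triples $\bW = (W_0, W_1, W_2)$ of
isomorphism classes of representations of $T_0, T_1, T_2$ such that
$W_i$ and $W_j$ are isomorphic over $T_i \cap T_j$ for all $i, j.$
Define
\begin{equation*}
p_\vect : \Vect_T(S^9) \rightarrow A_T(S^9), \quad
[E] \mapsto (E_{d^0}, E_{d^1}, E_{d^2}).
\end{equation*}
\end{definition}

We write a triple as
\begin{equation} \label{equation: triple}
W_0 = \bigoplus_{j,k \in \Z} r_{jk} \, \beta^j \gamma^k, \quad
W_1 = \bigoplus_{k \in \Z} \gamma^k \otimes C_k, \quad
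W_2 = \bigoplus_{j \in \Z} \beta^j \otimes R_j
\end{equation}
with $H$-representations $R_j$ and $C_k.$ The conditions of the
definition become
\begin{equation} \label{equation: compatible}
\dim R_j = \sum_k r_{jk}, \quad \dim C_k = \sum_j r_{jk}, \quad
\bigoplus_j R_j \cong \bigoplus_k C_k.
\end{equation}
If $p_\vect(E) = \bW,$ then the restriction of $E$ to $S^5 = \{ v = w =
0 \}$ is a sum $\bigoplus \beta^j \gamma^k \otimes F_{jk}.$ Here
$F_{jk}$ is an $H$-bundle of rank $r_{jk}$ over $S^5,$ i.e. a bundle
over $\CP^2.$ For an $H$-representation $U,$ denote by $\bar{U}$ the
bundle over $\CP^2$ given by $S^5 \times U.$ We use $c_1(\bar{\alpha})$
and its square to regard Chern classes over $\CP^2$ as integers. For a
bundle $F$ over $\CP^2$ and an integer $x,$ put
\begin{equation*}
\nu(F) = \big( c_1(F), ~ c_1(F)^2 - 2 c_2(F) \big), \qquad
\br{x} = (x, x^2).
\end{equation*}
Then, $\nu$ is additive and $\nu(\bar{\alpha}^x) = \br{x}.$ Put
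\begin{equation*}
\Lambda_0 = \{ 0 \}, \quad \Lambda_1 = \{ \br{x} ~|~ x \in \Z \}, \quad
\Lambda_r = \{ (a,b) \in \Z^2 ~|~ a \equiv b \bmod 2 \} ~ \text{ for } r \ge 2.
\end{equation*}

\begin{definition}
For $\bW \in A_T(S^9),$ let $M(\bW)$ be the set of matrices
$(\nu_{jk})$ such that $\nu_{jk} \in \Lambda_{r_{jk}}$ and
\begin{equation*}
\sum_k \nu_{jk} = \nu(\bar{R}_j) ~ \text{ for each } j, \qquad
\sum_j \nu_{jk} = \nu(\bar{C}_k) ~ \text{ for each } k.
\end{equation*}
\end{definition}

The first result is a classification by Chern classes.

\begin{main} \label{main: classification}
For each $\bW \in A_T(S^9),$ the assignment $[E] \mapsto \big(
\nu(F_{jk}) \big)$ is a surjection from $p_\vect^{-1}(\bW)$ to
$M(\bW).$ It is a bijection if all nonzero $R_j$ and $C_k$ have
dimension at least three.
\end{main}

The second result says that these sets can be arbitrarily complicated.

\begin{main} \label{main: universality}
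From any finite system of polynomial equations in $y_1, \dots, y_m$
with integer coefficients, one can compute a triple $\bW \in A_T(S^9)$
such that $p_\vect^{-1}(\bW)$ is in bijection with the set of integer
solutions. Under the bijection, each $y_i$ is the first Chern class of
a specified line bundle among the $F_{jk}$'s.
\end{main}

\begin{main} \label{main: undecidable}
For each recursively enumerable set $D \subset \Z,$ there is a family
$\bW(n) \in A_T(S^9)$ of constant dimension, whose weights are affine
functions of $n \in \Z,$ such that $\bW(n)$ is in the image of
$p_\vect$ if and only if $n \in D.$ In particular, no algorithm decides
whether three given representations are the isotropy representations of
a $T$-bundle over $S^9.$ This remains true when the rank is restricted
to one suitable value.
\end{main}

So, a fiber of $p_\vect$ can have any finite cardinality. Also, if ZFC
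is consistent, then there is a triple which is not realized although
ZFC does not prove this.

Next, we allow other base spaces. By \textit{isotropy data} on a
$G$-space $X,$ we mean a family $(W_x)_{x \in X}$ of isomorphism
classes of $G_x$-representations which comes from a $G$-bundle over
some invariant neighborhood of each orbit. On a finite $G$-CW complex,
it is determined by its values on the finitely many $0$-cells. It is
\textit{realized} if it comes from a $G$-bundle over $X.$

\begin{main} \label{main: all groups}
Let $G$ be a nontrivial compact Lie group.
\begin{enumerate}
  \item Assume $\dim G > 0.$ For each recursively enumerable $D \subset
  \N,$ there are a finite $G$-CW complex $X$ with $\dim X/G = 5$ and a
  computable sequence $\bW(n)$ of rank two isotropy data on $X$ such
  that $\bW(n)$ is realized if and only if $n \in D.$
  \item Assume that $G$ is finite. From any polynomial with integer
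  coefficients, one can compute a five-dimensional finite simplicial
  $G$-complex with rank two isotropy data which is realized if and only
  if the polynomial has a rational zero.
\end{enumerate}
\end{main}

According to the recent preprint \cite{O}, no algorithm decides the
existence of a rational zero. Together with (2), this makes realization
undecidable for every nontrivial finite group. None of our proofs uses
\cite{O}.

One might hope that the difficulty disappears when all characteristic
classes are prescribed too. The last theorem shows that it persists
even when the class in $K_G(X)$ is prescribed. This happens in rank two
and dimension four, inside the range where the nonequivariant theorem
holds.

\begin{main} \label{main: K-theory}
Let $G$ be a compact Lie group containing a product of three nontrivial
finite cyclic groups, for example $(\Z/2)^3,$ $\Z/30,$ or any group of
positive dimension. For each recursively enumerable $D \subset \Z,$
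there are a finite $G$-CW complex $X$ with $\dim X/G = 4$ and classes
$\xi, \eta \in K_G(X)$ of ranks $2, 0$ such that $\xi + n \eta$ is the
class of a $G$-vector bundle if and only if $n \in D.$
\end{main}

In Theorem \ref{main: all groups}.(1) and Theorem \ref{main: K-theory},
the space $X$ can be replaced by a closed smooth $G$-manifold of larger
dimension. For finite groups, the dimensions five and four are optimal,
since the two problems are decidable in smaller dimensions. We do not
claim that nine is the smallest dimension of a sphere for which Theorem
\ref{main: undecidable} holds.

Let us mention related work. Realization of isotropy data is studied by
Hambleton and Hausmann \cite{HH2} for actions whose orbit map has a
section, and by L\"uck and Oliver \cite{LO} up to multiples for proper
actions of discrete groups. Undecidability results in topology based on
Hilbert's tenth problem are found in \cite{NW}, \cite{CKMVW},
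\cite{Man}. In particular, the encoding of quadratic equations by cup
products, which we use for Theorems \ref{main: all groups} and
\ref{main: K-theory}, is taken from \cite{CKMVW}. That method stores
the equations in the space. In Theorem \ref{main: universality} the
space is fixed, and the equations have to be stored in the
representations. The idea that row and column sums can carry a
universal problem was suggested by the theorem of De Loera and Onn
\cite{DO} on linear programs. Payne \cite{Pa} proves a universality
theorem of a different kind, for singularities of moduli of algebraic
toric vector bundles. Our proof of Theorem \ref{main: classification}
follows the clutching method of \cite{Ki}.

The plan of the paper is the following. Section \ref{section: lemmas}
collects nonequivariant lemmas. In Section \ref{section: clutching}, we
prove Theorem \ref{main: classification}. In Section \ref{section:
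flows}, we introduce quadratic flows in directed graphs, and show that
they encode all polynomial equations. From this, Theorems \ref{main:
universality} and \ref{main: undecidable} are deduced in Section
\ref{section: sphere}. Theorems \ref{main: all groups} and \ref{main:
K-theory} are proved in Sections \ref{section: all groups} and
\ref{section: K-theory}. Section \ref{section: appendix} is an appendix
on complexes of small dimension.

\section{Some lemmas on four-dimensional complexes} \label{section: lemmas}

The three lemmas of this section are standard. Cohomology is taken with
integer coefficients.

\begin{lemma} \label{lemma: Chern}
Let $K$ be a CW complex of dimension at most four, and let $r \ge 2.$
Then, $(c_1, c_2)$ is a bijection from the set of isomorphism classes
of rank $r$ bundles over $K$ to $H^2(K) \times H^4(K).$ In particular,
for each $r \ge 0,$ the map $\nu$ is a bijection from the set of
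isomorphism classes of rank $r$ bundles over $\CP^2$ to $\Lambda_r.$
\end{lemma}

\begin{proof}
The map $(c_1, c_2) : BU(r) \rightarrow K(\Z,2) \times K(\Z,4)$ is
bijective on $\pi_i$ for $i \le 4,$ and surjective on $\pi_5.$ Line
bundles are classified by $c_1.$
\end{proof}

\begin{lemma} \label{lemma: Aut}
Let $V$ be a bundle of rank $r$ over $\CP^2.$
\begin{enumerate}
  \item If $r \ne 2,$ then $\Aut(V)$ is path connected.
  \item If $V = V' \oplus V''$ and $V'$ has rank $r' \ge 3,$ then the
  map $\pi_1 \Aut(V') \rightarrow \pi_1 \Aut(V)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism is a section of a bundle with fiber $\GL(r,\C).$ The
cells of $\CP^2$ have dimensions $0, 2, 4,$ and $\pi_0, \pi_2, \pi_4$
of the fiber vanish for $r \ne 2.$ This gives (1). A loop in $\Aut(V)$
is a section over $\CP^2 \times [0,1]$ which is the identity at both
ends. The relative cells have dimension at most five, and the pair
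$\big( \GL(r,\C), \GL(r',\C) \big)$ is $2r'$-connected. So, the loop
can be deformed into $\Aut(V').$
\end{proof}

\begin{lemma} \label{lemma: cup}
Let $Q_1, \dots, Q_q$ be integral quadratic forms in $y_0, \dots, y_m$
whose cross terms have even coefficients. One can compute a connected
four-dimensional finite simplicial complex $K,$ a basis $h_0, \dots,
h_m$ of $H^2(K),$ and a basis $e_1, \dots, e_q$ of $H^4(K)$ such that
\begin{equation*}
\Big( \sum_i y_i h_i \Big)^2 = \sum_l Q_l(y) \, e_l
\quad \text{for all } y \in \Z^{m+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $Q_l = \sum a_{ii} y_i^2 + 2 \sum_{i<j} a_{ij} y_i y_j.$ To a
wedge of $m+1$ two-spheres, attach the $l$-th four-cell by $\sum a_{ii}
\eta_i + \sum_{i<j} a_{ij} [\iota_i, \iota_j],$ where $\eta_i$ are the
Hopf maps and $[\iota_i, \iota_j]$ are the Whitehead products, suitably
oriented. This complex has the required cup products \cite{W}, and it
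is homotopy equivalent to a finite simplicial complex of the same
dimension. The cohomology ring of a finite simplicial complex is
computable. So, a search through all complexes and bases terminates.
\end{proof}

\section{Equivariant clutching construction over nine-sphere}
\label{section: clutching}

In this section, we prove Theorem \ref{main: classification}. Fix $\bW
\in A_T(S^9),$ and put $S^3 = \{ z = 0 \} \subset S^9.$ We use two
basic facts \cite{At}, \cite{S}: equivariantly homotopic maps induce
isomorphic bundles, and homotopic equivariant clutching maps give
isomorphic bundles.

\begin{lemma} \label{lemma: S^3}
Up to isomorphism, there is exactly one $T$-bundle $B$ over $S^3$ such
that $B_{d^1} \cong W_1$ and $B_{d^2} \cong W_2.$
\end{lemma}

\begin{proof}
The sphere $S^3$ is the union of two tubes around the orbits of $d^1$
and $d^2,$ which meet in one orbit $T/H.$ The bundles over the tubes
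are determined by $W_1$ and $W_2.$ A clutching map is an element of
$\Iso_H(W_1, W_2).$ This space is nonempty by (\ref{equation:
compatible}), and is path connected by Schur's Lemma.
\end{proof}

Let $J \subset S^3$ be the arc from $d^1$ to $d^2$ on which $v$ and $w$
are real and nonnegative. Fix an $H$-trivialization $B|_J = J \times
U.$ The weight spaces of the third factor of $T$ at $d^1,$ and those of
the second factor at $d^2,$ give two decompositions
\begin{equation*}
U = \bigoplus_k C_k, \qquad U = \bigoplus_j R_j.
\end{equation*}

Now, take any bundles $F_{jk}$ of ranks $r_{jk}$ over $\CP^2,$ and let
$F$ be the $T$-bundle $\bigoplus \beta^j \gamma^k \otimes F_{jk}$ over
$S^5.$ We have the equivariant decomposition
\begin{equation*}
S^9 = (S^5 \times D^4) \cup (D^6 \times S^3).
\end{equation*}
Let $\Omega_F$ be the space of $T$-isomorphisms from the pull-back of
$F$ to the pull-back of $B$ over $S^5 \times S^3.$ By Lemma \ref{lemma:
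S^3}, clutching gives a surjection
\begin{equation} \label{equation: clutching}
\pi_0(\Omega_F) \longrightarrow
\big\{ ~ [E] \in p_\vect^{-1}(\bW) ~ \big| ~ E|_{S^5} \cong F ~ \big\}.
\end{equation}
To calculate $\Omega_F,$ consider the space $\cA = \Iso \big(
\bigoplus_{j,k} F_{jk}, \bar{U} \big)$ of bundle isomorphisms over
$\CP^2,$ and its two subspaces
\begin{equation*}
\cA_1 = \prod_k \Iso \Big( \bigoplus_j F_{jk}, \bar{C}_k \Big), \qquad
\cA_2 = \prod_j \Iso \Big( \bigoplus_k F_{jk}, \bar{R}_j \Big).
\end{equation*}

\begin{lemma} \label{lemma: paths}
Restriction to $S^5 \times J$ identifies $\pi_0(\Omega_F)$ with the set
of homotopy classes of paths in $\cA$ which start in $\cA_1$ and end in
$\cA_2.$
\end{lemma}

\begin{proof}
We have $T = H \times T_0,$ and $T_0$ acts trivially on $S^5.$ An
$H$-isomorphism $\varphi$ over $S^5 \times J$ is the same as a path in
$\cA.$ Each $T_0$-orbit of $S^3$ meets $J$ exactly once. The isotropy
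subgroup in $T_0$ is trivial in the interior of $J,$ is the third
factor of $T$ at $d^1,$ and is the second factor at $d^2.$ Hence, the
formula $\Phi(g u) = g \varphi(u)$ for $g \in T_0$ is well-defined
exactly when the path starts in $\cA_1$ and ends in $\cA_2.$ The map
$\Phi$ is then continuous, because $(g,u) \mapsto gu$ is a closed
surjection onto the total space. The same argument applies to
homotopies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: classification}]
If $F$ is the restriction of a bundle in $p_\vect^{-1}(\bW),$ then
$\cA_1$ and $\cA_2$ are nonempty by (\ref{equation: clutching}) and
Lemma \ref{lemma: paths}. So, the matrix $\big( \nu(F_{jk}) \big)$ is
in $M(\bW).$

Conversely, take a matrix in $M(\bW).$ By Lemma \ref{lemma: Chern}, it
comes from bundles $F_{jk}$ which are unique up to isomorphism, and
$\cA_1, \cA_2$ are nonempty. If $\dim U \ne 2,$ then $\cA$ is path
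connected by Lemma \ref{lemma: Aut}, so $\Omega_F$ is nonempty. Assume
$\dim U = 2.$ If $(r_{jk})$ has only one nonzero row or only one
nonzero column, then $\cA$ is equal to $\cA_2$ or $\cA_1,$ and we can
use a constant path. Otherwise, there are two entries $r_{jk} = 1,$ in
different rows and different columns. For each of them $\nu_{jk} =
\br{x}$ and $R_j \cong C_k \cong \alpha^x$ for some $x.$ The product
bundle whose fiber is the sum of the two characters $\alpha^x \beta^j
\gamma^k$ realizes the matrix. This proves surjectivity.

Assume that $U \ne 0$ and that all nonzero $R_j, C_k$ have dimension at
least three. By Lemma \ref{lemma: Aut}, the spaces $\cA_1, \cA_2$ are
path connected and $\pi_1(\cA_1) \rightarrow \pi_1(\cA)$ is surjective.
Given two paths from $\cA_1$ to $\cA_2,$ we can first deform them to
have the same end points. They then differ by a loop at the initial
point. This loop can be deformed into $\cA_1,$ and removed by moving
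the initial point along it. So, $\pi_0(\Omega_F)$ is one point, and
injectivity follows from (\ref{equation: clutching}).
\end{proof}

\section{Quadratic flows} \label{section: flows}

In the definition of $M(\bW),$ an unknown occurs in just one row and
one column, and always together with its square. In this section, we
show that such equations can still express every polynomial equation.

\begin{definition}
A \textit{network} is a finite directed graph, possibly with multiple
edges, some of whose edges are labeled by integers. Labeled edges are
called \textit{constant}, and the others \textit{variable}. A
\textit{quadratic flow} assigns an integer $x_e$ to each edge $e,$
equal to the label if $e$ is constant, so that
\begin{equation} \label{equation: flow}
\sum_{\head(e) = v} \br{x_e} = \sum_{\tail(e) = v} \br{x_e}
\end{equation}
at each vertex $v.$ That is, both the sum and the sum of squares are
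conserved.
\end{definition}

\begin{proposition} \label{proposition: flows}
From any finite system of polynomial equations in $y_1, \dots, y_m$
with integer coefficients, one can compute a network and variable edges
$e_1, \dots, e_m$ such that $(x_e) \mapsto (x_{e_1}, \dots, x_{e_m})$
is a bijection from the quadratic flows to the integer solutions.
Moreover, if the equation $y_1 = n$ is added to the system, then the
network depends on $n$ only through two labels, which are $n+1$ and
$n-1.$
\end{proposition}

For the proof, we need two lemmas. The first one allows us to copy a
value, and this is where integrality is used.

\begin{lemma} \label{lemma: copy}
Integers $p, q, u, v$ satisfy $\br{p} + \br{q} = \br{u} + \br{v} +
(0,2)$ if and only if $u = v$ and $\{ p, q \} = \{ u+1, u-1 \}.$
\end{lemma}

\begin{proof}
The equation is equivalent to $p + q = u + v$ and $(p-q)^2 - (u-v)^2 =
4.$ The only squares which differ by $4$ are $4$ and $0.$
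\end{proof}

Put $\tau(y) = y(y+1)/2.$

\begin{lemma} \label{lemma: normal form}
By adding unknowns which are uniquely determined by the given ones, any
system can be effectively replaced by an equivalent system over $\Z$
whose equations have the forms
\begin{enumerate}
  \item[(L)] $y_{i_1} + \cdots + y_{i_k} = c,$ where $k \ge 1,$ $c \in
  \Z,$ and repetition is allowed,
  \item[(T)] $z = \tau(y),$ where $y, z$ are unknowns.
\end{enumerate}
We may assume that each unknown occurs in an equation \textup{(L)}. We
may also assume that each equation \textup{(T)} comes with two unknowns
$y', z'$ such that $y + y' = -1$ and $z + z' = 0$ belong to the system.
\end{lemma}

\begin{proof}
Introduce an unknown for each intermediate result in the evaluation of
the polynomials. This leaves linear equations and equations $w = yz.$
The latter are reduced to (T) and linear equations by
\begin{equation*}
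yz = \tau(y+z) - \tau(y) - \tau(z).
\end{equation*}
Next, introduce the negative of each unknown by an equation (L). Then,
each linear equation can be written in the form (L). Finally, add the
unknowns $y', z'.$
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: flows}]
We may assume that the system is as in Lemma \ref{lemma: normal form}.
The network has a special vertex $*,$ and each constant edge has one
end at $*.$ Equation (\ref{equation: flow}) at $*$ follows by adding
the equations at the other vertices. So, we ignore it. We say that a
vertex $v \ne *$ has the \textit{demand} $\sum \pm \br{c_i}$ if it has
a constant edge to $*$ with label $c_i$ for each term $+\br{c_i},$ and
one from $*$ for each term $-\br{c_i}.$ Then, (\ref{equation: flow})
says that the sum of $\br{x_e}$ over the incoming variable edges, minus
the sum over the outgoing ones, is equal to the demand.

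First, we construct a ring for each unknown. Give an unknown one
\textit{port} for each of its occurrences in an equation (L). For each
equation (T), give one more port to each of $y, y', z, z'.$ If an
unknown has $s$ ports, take vertices $a_i, b_i$ for $i \in \Z/s,$ and
variable \textit{ring edges} $a_i \rightarrow b_i$ and $a_i \rightarrow
b_{i+1}.$ Add the following.
\begin{itemize}
  \item The vertex $b_i$ has demand $-\br{1} - \br{-1} = (0,-2)$ and
  two outgoing variable edges. One goes to $*.$ The other is called the
  \textit{plus edge} of the $i$-th port.
  \item The vertex $a_i$ has demand $\br{1} + \br{-1} = (0,2)$ and two
  incoming variable edges. One comes from $*.$ The other is called the
  \textit{minus edge} of the $i$-th port.
\end{itemize}
By Lemma \ref{lemma: copy}, the equations at these vertices say exactly
the following. All ring edges have the same value, which we take as the
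value $y$ of the unknown. The plus and minus edges of the $i$-th port
have values $y + \epsilon_i$ and $y - \delta_i$ for some signs
$\epsilon_i, \delta_i \in \{ \pm 1 \}.$ The corresponding variable
edges at $*$ have values $y - \epsilon_i$ and $y + \delta_i.$

Next, we attach the free ends of the plus and minus edges to new
vertices. These vertices will force all signs to be $+1,$ and at the
same time impose the equations. Note that
\begin{equation} \label{equation: port}
\br{y+1} - \br{y-1} = (2, 4y).
\end{equation}

For an equation (L), take one vertex and attach to it both edges of
each of the $k$ ports. Give it the demand
\begin{equation*}
\br{c+1} - \br{c-1} + (k-1) \big( \br{1} - \br{-1} \big) = (2k, 4c).
\end{equation*}
The first coordinate of its equation says that a sum of $2k$ signs is
$2k,$ i.e. all these signs are $+1.$ By (\ref{equation: port}), the
second coordinate then says $y_{i_1} + \cdots + y_{i_k} = c.$

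For an equation (T), take two vertices. We may use $y' = -1-y$ and $z'
= -z,$ since these are imposed by the previous step. To the first
vertex, attach the plus edges of $y, y'$ and both edges of $z'.$ Give
it the demand $2\br{1} - \br{-1} = (3,1).$ The first coordinate says
that $-1$ plus a sum of four signs is $3.$ So, these signs are $+1,$
and the equation becomes
\begin{equation*}
(3,1) = \br{y+1} + \br{-y} + (2, -4z) = \big( 3, ~ 4\tau(y) + 1 - 4z \big).
\end{equation*}
To the second vertex, attach the minus edges of $y, y'$ and both edges
of $z.$ Give it the demand $-5\br{-1} = (5,-5).$ The first coordinate
says that $1$ plus a sum of four signs is $5.$ So, these signs are
$+1,$ and the equation becomes
\begin{equation*}
(5,-5) = -\br{y-1} - \br{-y-2} + (2, 4z) = \big( 5, ~ -4\tau(y) - 5 + 4z \big).
\end{equation*}
Each of the two equations is equivalent to $z = \tau(y).$

Every plus edge and every minus edge has now been attached. Hence, a
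quadratic flow has all signs equal to $+1,$ and is determined by the
values of the unknowns. Values which come from a flow are exactly the
solutions of the system. The last statement holds because $y_1 = n$ is
an equation (L).
\end{proof}

\section{Proof for the case of nine-sphere} \label{section: sphere}

In this section, we translate networks into representations.

\begin{proposition} \label{proposition: network}
From a network, one can compute a triple $\bW \in A_T(S^9)$ such that
$p_\vect^{-1}(\bW)$ is in bijection with the set of quadratic flows.
The value on each variable edge is the first Chern class of a specified
line bundle $F_{jk}.$ The labels enter $\bW$ only as exponents of
$\alpha.$
\end{proposition}

\begin{proof}
Number the vertices and the variable edges by distinct integers, and
use them as indices $j, k.$ Take $N \ge 3$ not less than the number of
constant edges. For each vertex $v$ and each variable edge $e,$ put
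\begin{equation*}
r_{vv} = N, \qquad r_{ee} = 1, \qquad r_{e, \tail(e)} = r_{\head(e), e} = 2,
\end{equation*}
and let all other $r_{jk}$ be zero. Let $R_e$ and $C_e$ be trivial of
dimension three. Let $R_v$ be the sum of $\alpha^c$ over the labels $c$
of the constant edges with head $v,$ and let $C_v$ be the same sum for
the constant edges with tail $v.$ Add trivial summands to $R_v$ and
$C_v$ so that they have the dimensions required in (\ref{equation:
compatible}). Each constant edge contributes once to $\bigoplus R_j$
and once to $\bigoplus C_k,$ and these two sums have the same
dimension. So, they are isomorphic, and (\ref{equation: triple})
defines an element $\bW$ of $A_T(S^9).$

All nonzero $R_j, C_k$ have dimension at least three. By Theorem
\ref{main: classification}, it suffices to calculate $M(\bW).$ We have
$\nu_{ee} = \br{x_e}$ for an integer $x_e.$ The conditions on row $e$
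and column $e$ are
\begin{equation*}
\nu_{e, \tail(e)} = \nu_{\head(e), e} = -\br{x_e}.
\end{equation*}
The conditions on row $v$ and column $v$ then become
\begin{equation*}
\nu_{vv} = \sum_{\head(e) = v} \br{x_e}, \qquad
\nu_{vv} = \sum_{\tail(e) = v} \br{x_e},
\end{equation*}
where the sums include the constant edges. Since $\Lambda_2 =
\Lambda_N$ is a group containing $\Lambda_1,$ there is no other
condition. So, $M(\bW)$ is in bijection with the set of quadratic
flows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: universality}]
Combine Propositions \ref{proposition: flows} and \ref{proposition:
network}.
\end{proof}

Here, we recall the theorem of Davis, Putnam, Robinson, and
Matiyasevich.

\begin{theorem}[\cite{Mat}, \cite{D}] \label{theorem: DPRM}
For each recursively enumerable set $D \subset \Z,$ there is a
polynomial $P(y_1, \dots, y_m)$ with integer coefficients such that $n
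\in D$ if and only if $P$ has an integer zero with $y_1 = n.$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main: undecidable}]
Take $P$ as in Theorem \ref{theorem: DPRM}, and apply the two
propositions to the system $P = 0,$ $y_1 = n.$ The resulting triple
$\bW(n)$ depends on $n$ only through the exponents $n \pm 1$ of
$\alpha.$ It is in the image of $p_\vect$ exactly when $n \in D.$ For
the remaining statements, take $D$ to be nonrecursive.
\end{proof}

\begin{remark}
The motivation of \cite{Ki} is the holomorphic classification. Over
$\CP^4,$ it behaves quite differently. Let $E$ be an algebraic bundle
over $\C^5 - \{ 0 \},$ equivariant under the complexification of $T,$
with isotropy representations $\bW.$ Consider its $\gamma^k$-part over
$\{ w = 0 \}.$ It is equivariantly trivial over $\C^3 \times \{ 1 \}.$
So, the Rees construction in the variable $v$ gives a filtration of the
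split bundle $\bar{C}_k$ by algebraic subbundles, whose quotients are
the $F_{jk}$'s ordered by $j.$ Hence, the partial sums of $c_1(F_{jk})$
in each column are bounded above in terms of $\bW.$ Their sums over all
columns are fixed by the row conditions, so they are also bounded
below. In Theorem \ref{main: universality}, therefore, only finitely
many solutions give algebraic bundles.
\end{remark}

\section{Proof for cases when the group is arbitrary}
\label{section: all groups}

In this section, we prove Theorem \ref{main: all groups}. Let $\Gamma$
be $S^1$ or its subgroup of prime order $p,$ and let $\chi$ be its
standard character. The notation $\equiv$ means equality in the first
case, and congruence modulo $p$ in the second. Let $S^4$ be the
one-point compactification of $\chi \oplus \chi$ with the complex
orientation. The action is free away from $0$ and $\infty.$

\begin{lemma} \label{lemma: S^4}
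Let $n, a \in \Z.$ There is a rank two $\Gamma$-bundle $B$ over $S^4$
with
\begin{equation*}
B_0 \cong \chi^n \oplus \chi^{-n}, \quad B_\infty \text{ trivial}, \quad
c_2(B)[S^4] = -a
\end{equation*}
if and only if $a \equiv n^2.$
\end{lemma}

\begin{proof}
Put $\omega = c_1(\chi) \in H^2(B\Gamma).$ Then, $H^4(B\Gamma)$ is $\Z$
or $\Z/p,$ generated by $\omega^2.$ The equivariant second Chern class
of $B$ vanishes at $\infty.$ So, it is $-a$ times the Thom class.
Restricting to $0,$ we obtain $-a \omega^2 = -n^2 \omega^2.$

Conversely, $\chi^n \oplus \chi^{-n}$ gives a trivial bundle over
$S^3/S^1 = S^2.$ So, clutching along the equator gives an $S^1$-bundle
with the required isotropy representations, and it has $a = n^2.$ If
$\Gamma$ is finite, take a small four-disc whose translates are
disjoint. Reglue the bundle along their boundaries by the translates of
a map $S^3 \rightarrow SU(2).$ Since $\Gamma$ preserves the
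orientation, this changes $a$ by an arbitrary multiple of $p.$
\end{proof}

Take quadratic forms $Q_1, \dots, Q_q$ with $q \ge 2,$ and a complex
$K$ as in Lemma \ref{lemma: cup}. Let $Y$ be the wedge of two copies of
$S^4$ at $\infty.$ Since $Y$ is three-connected and $\dim K = 4,$ there
is a map $f : K \rightarrow Y$ which pulls back the two orientation
classes to $e_1$ and $e_2.$ Let $\Gamma$ act trivially on $K,$ and let
$X$ be the double mapping cylinder of
\begin{equation*}
K \longleftarrow \Gamma \times K \longrightarrow Y,
\end{equation*}
where the two maps send $(g,z)$ to $z$ and to $g f(z).$ By equivariant
cellular approximation, we may choose $f$ so that $X$ is a finite
$\Gamma$-CW complex with $\dim X/\Gamma = 5.$ If $\Gamma$ is finite, we
can find a simplicial $f$ by search, and compute a triangulation of
$X.$

The action on $X$ is free away from the fixed set. Define rank two
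isotropy data $\bW(n)$ to be $1 \oplus \chi$ on $K,$ trivial at
$\infty,$ and $\chi \oplus \chi^{-1},$ $\chi^n \oplus \chi^{-n}$ at the
origins of the first and second spheres, respectively.

\begin{proposition} \label{proposition: cylinder}
The data $\bW(n)$ is realized if and only if there is $y \in \Z^{m+1}$
such that
\begin{equation*}
Q_1(y) \equiv 1, \qquad Q_2(y) \equiv n^2, \qquad
Q_l(y) = 0 ~ \text{ for } l \ge 3.
\end{equation*}
\end{proposition}

\begin{proof}
A realization consists of a bundle $L' \oplus (L \otimes \chi)$ over
$K,$ a $\Gamma$-bundle $B$ over $Y$ with the given isotropy
representations, and a nonequivariant isomorphism $L' \oplus L \cong
f^* B.$ Here $L, L'$ are ordinary line bundles. Write $c_1(L) = \sum
y_i h_i,$ and let $-a_1, -a_2$ be the second Chern numbers of $B$ on
the two spheres. By Lemma \ref{lemma: Chern}, the isomorphism exists
exactly when $L' \cong L^{-1}$ and $\sum Q_l(y) e_l = a_1 e_1 + a_2
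e_2.$ The possible $a_1, a_2$ are given by Lemma \ref{lemma: S^4}.
\end{proof}

By adding unknowns which are integer polynomials in the given ones, any
system can be replaced by equations of degree at most two in unknowns
$y_1, \dots, y_m.$ Homogenize them to degree two with a new unknown
$y_0,$ and multiply them by two. We call the resulting forms $Q_3,
\dots, Q_q$ the \textit{forms of the system}.

\begin{proof}[Proof of Theorem \ref{main: all groups}]
Choose a subgroup $\Gamma$ of $G$ which is a circle in (1), and has
prime order in (2). Bundles and isotropy data on $G \times_\Gamma X$
correspond to those on $X.$ So, we may assume $G = \Gamma.$

For (1), apply Theorem \ref{theorem: DPRM} to $D \cup (-D),$ and let
$Q_3, \dots, Q_q$ be the forms of the equation $P = 0.$ Put $Q_1 =
y_0^2$ and $Q_2 = y_1^2.$ Replacing $y$ by $-y$ if necessary, the
condition of Proposition \ref{proposition: cylinder} asks for a
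solution with $y_0 = 1$ and $y_1 = \pm n.$ For $n \in \N,$ it exists
exactly when $n \in D.$

For (2), let $P$ be the given polynomial, of degree $d.$ Consider the
system
\begin{equation} \label{equation: rational}
v^d P(u_1/v, \dots, u_k/v) = 0, \qquad v = 1 + w_1^2 + w_2^2 + w_3^2 + w_4^2.
\end{equation}
If $P$ has a rational zero, then (\ref{equation: rational}) has an
integer solution by Lagrange's four square theorem. If (\ref{equation:
rational}) has a rational solution, then $v \ne 0$ and $P$ has a
rational zero. Let $Q_3, \dots, Q_q$ be the forms of (\ref{equation:
rational}), and put $Q_1 = Q_2 = y_0^2$ and $n = 1.$ An integer
solution of (\ref{equation: rational}) gives a vector $y$ as in
Proposition \ref{proposition: cylinder} with $y_0 = 1.$ Conversely, any
such vector has $y_0 \ne 0,$ and gives a rational solution of
(\ref{equation: rational}).
\end{proof}

\section{Proof for cases when the $K$-theory class is prescribed}
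\label{section: K-theory}

In the previous examples, the unknowns are Chern classes of line
bundles over a fixed set, and they can be read from the class in
$K_G(X).$ To prove Theorem \ref{main: K-theory}, we spread a line
bundle over three fixed sets, on each of which it is trivial.

Let $\Gamma = \Gamma_1 \times \Gamma_2 \times \Gamma_3$ be a product of
nontrivial finite cyclic groups. Let $\chi_i$ be a faithful character
of $\Gamma_i,$ regarded as a character of $\Gamma,$ and put $\chi =
\chi_1 \chi_2 \chi_3.$ Let $K$ be a four-dimensional finite simplicial
complex. For $z \in K,$ consider its barycentric coordinates in the
barycentric subdivision, and let $\lambda_d(z)$ be the total weight of
the barycenters of $d$-simplices. Put
\begin{equation*}
\mu_1 = \lambda_0 + \lambda_1, \qquad \mu_2 = \lambda_2 + \lambda_3, \qquad
\mu_3 = \lambda_4.
\end{equation*}
The three closed subpolyhedra $K_i = \{ \mu_i \ge 1/3 \}$ cover $K.$
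The set $\{ \mu_i > 0 \}$ deformation retracts to $\{ \mu_i = 1 \},$
which has dimension at most one. So, each complex line bundle is
trivial over it.

Let $\Gamma_z$ be the product of those $\Gamma_i$ for which $z \in
K_i.$ Define
\begin{equation*}
X = (\Gamma \times K) / \sim, \qquad
(g, z) \sim (g', z) ~ \text{ if } ~ g^{-1} g' \in \Gamma_z.
\end{equation*}
This is a finite $\Gamma$-CW complex of dimension four. Let $\pi : X
\rightarrow K$ be the orbit map, and let $\sigma : K \rightarrow X$ be
the section $z \mapsto [1, z].$

\begin{lemma} \label{lemma: invisible}
For each line bundle $L$ over $K,$ we have $(\pi^* L - 1)(\chi - 1) =
0$ in $K_\Gamma(X).$
\end{lemma}

\begin{proof}
The class $\chi - 1$ lies in the ideal generated by the classes $\chi_i
- 1.$ So, it suffices to treat these. The class $\pi^* L - 1$ vanishes
over $X' = \pi^{-1} \{ \mu_i \ge 1/4 \}.$ Over $X'' = \pi^{-1} \{ \mu_i
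\le 1/4 \},$ the function $[g,z] \mapsto \chi_i(g)$ is well-defined,
and it trivializes the line bundle $\chi_i.$ So, $\chi_i - 1$ vanishes
over $X''.$ The product comes from $K_\Gamma(X, X' \cup X''),$ which is
zero.
\end{proof}

For $b \in H^4(K),$ let $B_b$ be the rank two bundle over $K$ with $c_1
= 0$ and $c_2 = -b.$ Put
\begin{equation*}
\xi_b = \pi^* B_b + \chi - 1 ~ \in ~ K_\Gamma(X).
\end{equation*}

\begin{proposition} \label{proposition: square}
The class $\xi_b$ is the class of a $\Gamma$-vector bundle if and only
if $b = x^2$ for some $x \in H^2(K).$
\end{proposition}

\begin{proof}
Assume $b = x^2,$ and take a line bundle $L$ with $c_1(L) = x.$ Then,
$B_b \cong L^{-1} \oplus L$ by Lemma \ref{lemma: Chern}. The bundle $E
= \pi^* L^{-1} \oplus (\pi^* L \otimes \chi)$ satisfies
\begin{equation*}
[E] - \xi_b = (\pi^* L - 1)(\chi - 1) = 0.
\end{equation*}

Conversely, assume $[E] = \xi_b.$ The isotropy representation of $E$ at
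$\sigma(z)$ is the restriction of $1 \oplus \chi$ to $\Gamma_z.$ Over
$K_i,$ the group $\Gamma_i$ acts on $\sigma^* E$ with the two distinct
characters $1$ and $\chi_i,$ and splits it into two line bundles. At a
point $z$ of $K_i \cap K_j,$ both splittings agree with the splitting
under $\Gamma_z.$ So, they fit together to give $\sigma^* E = L' \oplus
L$ over $K.$ Forgetting the action, we have $\sigma^* \xi_b = [B_b].$
Comparing Chern classes, we obtain $c_1(L') = -c_1(L)$ and $b =
c_1(L)^2.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: K-theory}]
By passing to $G \times_\Gamma X,$ we may assume $G = \Gamma.$ Take $P$
for $D$ as in Theorem \ref{theorem: DPRM}, and let $Q_3, \dots, Q_q$ be
the forms of $P = 0.$ Put $Q_1 = y_0^2$ and $Q_2 = 2 y_0 y_1,$ and take
$K$ as in Lemma \ref{lemma: cup}. The class $b(n) = e_1 + 2n e_2$ is a
square exactly when $Q_3, \dots, Q_q$ have a common integer zero with
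$y_0 = \pm 1$ and $y_0 y_1 = n.$ This holds exactly when $n \in D.$ By
Lemma \ref{lemma: Chern}, the class $[B_b] - 2$ is additive in $b.$ So,
$\xi_{b(n)} = \xi + n \eta$ for $\xi = \xi_{e_1}$ and $\eta = \pi^*
B_{2e_2} - 2.$ Now, apply Proposition \ref{proposition: square}.
\end{proof}

\begin{remark}
A finite $G$-CW complex $X$ is an equivariant retract of an open subset
of a representation. Take a compact invariant smooth neighborhood of
$X$ in this open set, and let $M$ be its double. Then, $M$ is a closed
smooth $G$-manifold which retracts equivariantly onto $X.$ Isotropy
data or a $K$-theory class on $X$ comes from a bundle if and only if
its pull-back to $M$ does. So, Theorem \ref{main: all groups}.(1) and
Theorem \ref{main: K-theory} hold for $M,$ apart from the statements on
dimension.
\end{remark}

\section{Appendix: complexes of small dimension} \label{section: appendix}

We check by ordinary obstruction theory that the dimensions in Theorems
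\ref{main: all groups} and \ref{main: K-theory} cannot be lowered for
finite groups. Let $G$ be finite, and let $X$ be a finite simplicial
$G$-complex in which the stabilizer $G_\sigma$ of each simplex $\sigma$
fixes $\sigma$ pointwise.

We present a bundle by an equivariant map from $X$ to the Hermitian
endomorphisms of $\C[G]^N$ which never has the eigenvalue $1/2.$ The
map is required to be linear on the simplices of an iterated
barycentric subdivision, with entries in $\Q(\sqrt{-1})$ at the
vertices. The bundle is the sum of the eigenspaces for eigenvalues
greater than $1/2.$ An isomorphism is presented by an equivariant
piecewise linear matrix with such entries, followed by the orthogonal
projection to the target bundle. By approximation, each isomorphism
class of bundles and each homotopy class of isomorphisms has a
presentation. The validity of a presentation is decidable by Tarski's
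theorem. Multiplicities, winding numbers, and Chern numbers are
integers, and can be computed by numerical approximation. So, a bundle
with given isotropy data, or an isomorphism, can be found by search
whenever it is known to exist.

\begin{proposition}
There are algorithms which decide, given $G$ and $X,$
\begin{enumerate}
  \item whether given isotropy data is realized, when $\dim X \le 4,$
  \item whether a given class $[F] - [F']$ is the class of a bundle,
  when $\dim X \le 3.$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{C}^k$ be the group of equivariant alternating
$k$-cochains $c$ such that $c(\sigma)$ is in the representation ring
$R(G_\sigma).$ The coboundary $\delta$ is the alternating sum of
restrictions. Let $W_\sigma$ be the value of the isotropy data in the
interior of $\sigma.$ The group $\Aut_{G_\sigma}(W_\sigma)$ is a
product of general linear groups. It is connected, and its $\pi_2$
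vanishes. Its $\pi_1$ is the subgroup of $R(G_\sigma)$ generated by the
irreducible summands of $W_\sigma,$ and this identification commutes
with restriction to subgroups. Let $\mathcal{C}^2_W$ be the group of
$2$-cochains with values in these subgroups.

By connectedness, the data has a unique realization over the
$1$-skeleton, and it extends to a bundle $E_0$ over the $2$-skeleton.
Each extension is isomorphic to a bundle $E_c$ obtained by regluing
$E_0$ along the boundaries of the $2$-simplices by some $c \in
\mathcal{C}^2_W.$ Let $o \in \mathcal{C}^3$ record the Chern numbers of
the multiplicity bundles of $E_0$ on the boundaries of the
$3$-simplices. With suitable signs, $E_c$ extends over the $3$-skeleton
if and only if
\begin{equation} \label{equation: linear}
o + \delta c = 0.
\end{equation}
There is no obstruction on the $4$-simplices, because $\pi_2$ vanishes.
Since (\ref{equation: linear}) is a finite linear system over $\Z,$ we
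obtain (1).

For (2), the class determines the isotropy data, and the answer is
negative if some multiplicity is negative. Otherwise, choose an
isomorphism $E_0 \oplus F' \cong F$ over the $1$-skeleton. Let $d \in
\mathcal{C}^2$ be the obstruction to extending it over the
$2$-skeleton, with the sign chosen so that the obstruction for $E_c$ is
$d + c.$ Two bundles have the same class in $K_G(X)$ exactly when they
become isomorphic after adding a positive multiple of $\C[G].$ After
this addition, the other choices of an isomorphism over the
$1$-skeleton change the obstruction by exactly the elements of $\delta
\mathcal{C}^1.$ An isomorphism over the $2$-skeleton extends over the
$3$-simplices, again because $\pi_2$ vanishes. So, the class is
realized if and only if (\ref{equation: linear}) and $d + c = \delta b$
have a common solution $(c, b) \in \mathcal{C}^2_W \times
\mathcal{C}^1.$ This is again a finite linear system over $\Z.$
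\end{proof}

\end{document}
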